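\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Projective Modules over $\theta$-deformed Spheres]{Finitely-Generated Projective Modules over $\theta$-deformed Spheres of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finitely-generated projective modules over $C(S^{2m-1}_{\theta})$ and $C(S^{2m}_{\theta})$ for every $m\geq 2$ and every real skew-symmetric matrix $\theta$. The answers depend on the dimensions $q_I$ of the irreducible representations of the coordinate subtori. For the even spheres we compute the positive cone of $K_0$, and classify the modules of rank $n$ whenever $nq_I\geq |I|$ for all $I$. For the odd spheres we find the exact rank from which all modules are free, and so determine exactly when cancellation holds. In particular, Peterka's classification for the irrational $3$- and $4$-spheres holds for the pair $S^{2m-1}_\theta$, $S^{2m}_\theta$ if and only if $q_I\geq |I|$ for all $I$. Nontrivial rank-1 modules over $C(S^4_\theta)$ exist for every non-integer $\theta$, rational or not.
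\end{abstract}

\maketitle

The $\theta$-deformed spheres of Matsumoto \cite{matsumoto}, Natsume and Olsen \cite{natsume}, and Connes and Landi \cite{conneslandi} have the same $K$-groups as ordinary spheres, but they need not have the same vector bundles. Peterka \cite{peterka} proved that finitely-generated projective modules over $C(S^3_\theta)$ are free. The main theorem of that paper states that for irrational $\theta$ the semigroup $V(C(S^4_\theta))$ of isomorphism classes of such modules is $\{0\}\cup(\N\times\Z)$, the two parameters being a rank and an index. The last section of \cite{peterka} tentatively announces the same picture in higher dimensions when all off-diagonal entries of $\theta$ are irrational. It also announces a $5$-sphere with $\Z^2$-many line bundles. We know of no published proof of either statement. Here we allow every dimension and every $\theta$, and both statements appear as special cases.

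By a module we always mean a finitely-generated projective right module, and $\N=\{1,2,\dots\}$. For a nonempty subset $I$ of $[m]=\{1,\dots,m\}$, let $\theta_I$ be the corresponding principal submatrix of $\theta$. Let $q_I\in\N\cup\{\infty\}$ be the dimension of the irreducible representations of the noncommutative torus defined by $\theta_I$, and put $q=q_{[m]}$. If $m=2$, then $q$ is the denominator of $\theta_{12}$, or $\infty$ if $\theta_{12}$ is irrational. Let $n_\theta$ be the least $n\geq1$ such that
\[ nq_I\geq |I|\quad\text{for all } I. \]

We find that $C(S^{2m}_\theta)$ has a module of rank $n\geq 1$ and index $s$ if and only if $s=0$ or $nq\geq m$, and that this module is unique if $n\geq n_\theta$ (Theorem \ref{main}). Hence $V(C(S^{2m}_\theta))\cong\{0\}\cup(\N\times\Z)$ whenever $n_\theta=1$. This holds, for instance, as soon as no off-diagonal entry of $\theta$ is a rational number with denominator less than $m$. If every entry is either an integer or irrational, we show that $C(S^{2m}_\theta)$ has cancellation exactly when no row contains two off-diagonal integers (Theorem \ref{mixed}).

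Over $C(S^{2m-1}_\theta)$, all modules of rank at least $n_\theta$ are free. This bound is sharp for every $\theta$, with exactly two exceptions: the commutative $3$-sphere, and the $5$-sphere whose three generators anticommute (Theorem \ref{sharp}). We also classify the modules of rank $n$ whenever $nq_I\geq|I|-1$ for all $I$. This gives a complete list of the modules over every noncommutative $C(S^5_\theta)$.

Our results are new already for $S^4_\theta$ with $\theta$ rational. There they correct the assertion in the arXiv version of \cite{peterka} that the semigroup of modules is the classical one; see Corollary \ref{four} and the discussion after it.

The proofs apply classical obstruction theory to the description of the odd sphere as a field of tori over a simplex \cite{natsume}. The irrational fibers are handled by theorems of Rieffel \cite{rieffelhomotopy, rieffelmodules}, as in \cite{peterka}. Seth and Vaidyanathan \cite{seth} proved a general stability theorem for continuous fields with $K$-stable fibers, but it does not apply here, since the fibers at the vertices are commutative. The structure of the rational spheres was studied by Chirvasitu and Passer \cite{chirpasser} and by Chirvasitu \cite{chirvasitu}, who used the numbers $q_I^2$ to describe the Azumaya locus. For the corresponding classification over quantum homogeneous odd spheres, a different family of algebras, see Sheu \cite{sheu}.

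\section{The $\theta$-deformed Spheres and Their Fibers}

This section fixes notation and collects the facts about tori and $K$-theory that we need. Throughout the paper $m\geq2$, the matrix $\theta$ is real, skew-symmetric and of size $m\times m$, and $\rho_{ij}=\exp(2\pi i\theta_{ij})$. The letter $I$ denotes a nonempty subset of $[m]$. We write $\U_n(B)$ for the unitary group of $M_n(B)$.

\begin{definition}
The algebra $\A=C(S^{2m-1}_\theta)$ is the universal C*-algebra on normal elements $z_1,\dots,z_m$ with $z_iz_j=\rho_{ji}z_jz_i$ and $\sum z_iz_i^*=1$. For $C(S^{2m}_\theta)$ one adds a central self-adjoint generator $x$ and replaces the last relation by $\sum z_iz_i^*+x^2=1$. The torus $A_\theta$ is the universal C*-algebra on unitaries $U_1,\dots,U_m$ with $U_iU_j=\rho_{ji}U_jU_i$.
\end{definition}

The subalgebra $A_I\subset A_\theta$ generated by the $U_i$ with $i\in I$ is the torus defined by $\theta_I$. We regard $\Delta=\{t\in S^{m-1}: \text{all } t_i\geq0\}$ as a simplex with faces $\Delta_I=\{t: t_i=0\text{ for } i\notin I\}$.

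\begin{theorem}\label{field}
(Theorem 2.5 of \cite{natsume}; Proposition 1.6 and Corollary 1.9 of \cite{peterka}). Sending $z_i$ to the function $t\mapsto t_iU_i$ gives an isomorphism
\[ \A\cong\{f\in C(\Delta,A_\theta): f(\Delta_I)\subset A_I\text{ for all } I\}. \]
The algebra $C(S^{2m}_\theta)$ is the pullback of two copies of the cone $\{f\in C([0,1],\A): f(1)\in\C\}$ along evaluation at $0$.
\end{theorem}

\begin{definition}
Let $R_I=\{x\in\Z^I:\theta_Ix\in\Z^I\}$ and $q_I=[\Z^I:R_I]^{1/2}$, so that $q_I<\infty$ exactly when $\theta_I$ is rational. We call $I$ \emph{$n$-deficient} if $nq_I<|I|$. Thus $n_\theta$ is the least $n\geq1$ for which no set is $n$-deficient, and $n_\theta\leq m$.
\end{definition}

The following description of rational tori is well known.

\begin{lemma}\label{rational}
Suppose $d=q_I<\infty$. Then every irreducible representation $U_i\mapsto u_i$ of $A_I$ has dimension $d$. Given one, there is a subgroup $\Gamma\subset T^I$ of order $d^2$, acting on $M_d$ by inner automorphisms, such that $U_i\mapsto(\omega\mapsto\omega_iu_i)$ identifies $A_I$ with the algebra of continuous $\Gamma$-equivariant maps $T^I\to M_d$.
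\end{lemma}
\begin{proof}
Write $u^x$ for the ordered monomial with exponent $x\in\Z^I$. It is a scalar if $x\in R_I$. Let $\Gamma\subset T^I$ be the annihilator of $R_I$. Conjugation by the monomials realizes an action of $\Gamma$ with $\gamma\cdot u^x=\gamma^xu^x$. Representatives of the $d^2$ cosets of $R_I$ give eigenvectors for distinct characters of $\Gamma$, and these span the image of the representation. So the image is $M_d$.

A map $T^I\to M_d$ is equivariant exactly when its $x$-th Fourier coefficient lies in $\C u^x$ for each $x$. Hence the equivariant maps form the image of $A_I$. The homomorphism is injective because it preserves the canonical trace of $A_I$, which is faithful.
\end{proof}

Restricting representations shows that $q_I$ is nondecreasing in $I$. Also $q_I=1$ exactly when $\theta_I$ is integral. If $|I|\leq3$ and $\theta_I$ is rational, then $q_I$ is the least common denominator of its entries, since a change of basis of $\Z^I$ reduces $\theta_I$ to a single $2\times2$ block.

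\begin{theorem}\label{rieffel}
(Theorem 7.1 of \cite{rieffelmodules}; Theorem 3.3 of \cite{rieffelhomotopy}). Suppose $q_I=\infty$. Then $A_I$-modules with the same $K_0$-class are isomorphic, and the inclusions $\U_n(A_I)\to\U_{n+k}(A_I)$ induce bijections on $\pi_j$ for all $j\geq0$ and $n\geq1$.
\end{theorem}

Let $S_I$ be the unit sphere of $\C^I$. If $d=q_I<\infty$, we fix $u_i$ as in Lemma \ref{rational} and define
\[ \varphi_I:\A\to C(S_I,M_d) \]
by sending $z_i$ to $\zeta\mapsto\zeta_iu_i$ for $i\in I$, and to $0$ for $i\notin I$. Equivalently, $\varphi_I(f)(t\omega)=f(t)(\omega)$ for $t\in\Delta_I$ and $\omega\in T^I$.

Part (a) of the next proposition is due to Natsume and Olsen, and the generator in the proof is a form of theirs (see also \cite{connesdv, passer}). The deformation argument is a standard one; compare \cite{rieffelK, elpw}.

\begin{prop}\label{ktheory}
\begin{enumerate}
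\item[(a)] $K_0(\A)=\Z[1]$ and $K_1(\A)\cong\Z$.
\item[(b)] Let $\mathcal J=C_0(\Delta\setminus\partial\Delta,A_\theta)\subset\A$. Then $K_1(\mathcal J)\to K_1(\A)$ is onto.
\item[(c)] Suppose $q_I<\infty$. The map $K_1(\A)\to K^1(S_I)\cong\Z$ induced by $\varphi_I$ is zero if $I\neq[m]$, and is multiplication by $\pm q$ if $I=[m]$.
\end{enumerate}
\end{prop}
\begin{proof}
Define $\widetilde A_I$ like $A_I$, but with an extra central generator $0\leq h\leq1$ and with $\exp(2\pi ih\theta_{ij})$ in place of $\rho_{ij}$. This algebra is an iterated crossed product of $C([0,1])$ by $\Z$. By the Pimsner--Voiculescu sequence and the five lemma, evaluation at any value of $h$ is an isomorphism on its $K$-theory.

Build $\widetilde{\mathcal J}\subset\widetilde\A$ from the $\widetilde A_I$ as in Theorem \ref{field}. The skeleta of $\Delta$ filter $\widetilde\A$ by ideals, and the subquotients are sums of the algebras $C_0(\Delta_I\setminus\partial\Delta_I,\widetilde A_I)$. So evaluation at $h=0$ and at $h=1$ are $K$-theory isomorphisms for both $\widetilde\A$ and $\widetilde{\mathcal J}$. This reduces (a) and (b) to the case $\theta=0$. There (a) is classical, and (b) holds because a generator of $K^1(S^{2m-1})$ can be supported in any open ball. The first half of (c) follows from (b), since $\varphi_I(\mathcal J)=0$ for $I\neq[m]$.

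Let $c_1,\dots,c_m$ be the creation operators on the exterior algebra $\Lambda=\Lambda\C^m$. Put $p_l=c_lc_l^*$ and
\[ a_i=c_i\prod_{l<i}(1-p_l+\rho_{il}p_l). \]
For $j<i$ we have $a_ia_j=-\rho_{ij}a_ja_i$ and $a_ia_j^*=-\bar\rho_{ij}a_j^*a_i$. Hence the elements $U_i\otimes a_i$ satisfy the canonical anticommutation relations. It follows that
\[ D_\theta=\sum_i(z_i\otimes a_i+z_i^*\otimes a_i^*) \]
is an odd self-adjoint unitary. Its component $\Lambda^{\mathrm{even}}\to\Lambda^{\mathrm{odd}}$ is a unitary matrix $Z_\theta$ over $\A$. The same formula defines a unitary over $\widetilde\A$, and $Z_0$ is the usual generator of $K^1(S^{2m-1})$ \cite{abs}. So $Z_\theta$ generates $K_1(\A)$.

Suppose $q<\infty$. The operators $b_i=u_i\otimes a_i$ on $\C^q\otimes\Lambda$ satisfy the canonical anticommutation relations, and each $b_i^*$ kills $\C^q\otimes\Lambda^0$. Therefore
\[ \xi\otimes c_{i_1}\cdots c_{i_p}1\mapsto b_{i_1}\cdots b_{i_p}(\xi\otimes1) \]
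is a grading-preserving unitary that carries $1\otimes c_i$ to $b_i$. It carries $1_q\otimes D_0$ to $\varphi_{[m]}(D_\theta)$, so $[\varphi_{[m]}(Z_\theta)]=q[Z_0]$.
\end{proof}

We identify $K_1(\A)$ with $\Z$ by means of $Z_\theta$. By (a), every $\A$-module $P$ satisfies $P\oplus\A^k\cong\A^{n+k}$ for some $k$ and a unique integer $n$, its \emph{rank}. The rank is the canonical trace of a projection representing $P$, evaluated at any point of $\Delta$. Since that trace is faithful on $A_\theta$, every nonzero module has rank at least $1$.

\section{Clutching and Frames}

In this section we reduce both classification problems to the homotopy theory of one space of frames. For $g\in\U_n(\A)$, let $M(g)$ be the $C(S^{2m}_\theta)$-module obtained by using $g$ to glue free modules of rank $n$ over the two cones of Theorem \ref{field}. We call $n$ its \emph{rank} and $[g]\in K_1(\A)=\Z$ its \emph{index}. The following is the clutching argument of \cite{peterka}.

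\begin{prop}\label{clutching}
The map $g\mapsto M(g)$ induces a bijection
\[ \bigsqcup_{n\geq1}\pi_0\,\U_n(\A)\longrightarrow V(C(S^{2m}_\theta))\setminus\{0\} \]
that takes block sums to direct sums. Rank and index therefore identify $K_0(C(S^{2m}_\theta))$ with $\Z^2$.
\end{prop}
\begin{proof}
The cone is homotopy equivalent to $\C$, so its modules are free. The image of its group $GL_n$ in $GL_n(\A)$ is precisely the identity component. By Milnor's patching theorem (\S2 of \cite{milnor}; Corollary 2.5 of \cite{peterka}), every module is glued from two free modules, necessarily of the same rank, by an element of $GL_n(\A)$. Two such elements give isomorphic modules exactly when they lie in the same double coset of that image. Finally, $\pi_0GL_n(\A)=\pi_0\,\U_n(\A)$.
\end{proof}

\begin{definition}
Fix $n,k\geq1$. For a unital C*-algebra $B$, the space of \emph{frames} is
\[ F(B)=\{v\in M_{(n+k)\times k}(B): v^*v=1_k\}. \]
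Its base point $v_0$ consists of the last $k$ columns of $1_{n+k}$. We put $P_v=(1-vv^*)B^{n+k}$.
\end{definition}

The modules $P_v$ are, up to isomorphism, the modules $P$ with $P\oplus B^k\cong B^{n+k}$. Moreover, $P_v\cong P_{v'}$ if and only if $v'=gv$ for some $g\in\U_{n+k}(B)$. Indeed, a partial isometry $w$ from $1-vv^*$ to $1-v'v'^*$ gives $g=w+v'v^*$, and the converse is clear.

If $v'$ is close to $v$, then the unitary part of $v'v^*+(1-v'v'^*)(1-vv^*)$ is close to $1$, depends continuously on $v'$, and takes $v$ to $v'$. So the path components of $F(B)$ are the orbits of the identity component of $\U_{n+k}(B)$, and $g\mapsto gv_0$ is a principal $\U_n(B)$-bundle over its image. We obtain the exact sequence
\begin{equation}\label{les}
\cdots\to\pi_1\U_{n+k}(B)\to\pi_1F(B)\to\pi_0\U_n(B)\to\pi_0\U_{n+k}(B)\to\pi_0F(B).
\end{equation}
Note that $F(M_d)$ is the Stiefel manifold $U((n+k)d)/U(nd)$, which is $2nd$-connected.

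\begin{lemma}\label{connectivity}
If $j\geq 0$ and $j+|I|\leq2nq_I$, then $\pi_jF(A_I)$ is trivial.
\end{lemma}
\begin{proof}
If $q_I=\infty$, the first part of Theorem \ref{rieffel} shows that $\U_{n+k}(A_I)$ acts transitively on $F(A_I)$. The second part and \eqref{les} then finish the proof. If $d=q_I<\infty$, Lemma \ref{rational} identifies $F(A_I)$ with the space of sections of a bundle with fiber $F(M_d)$ over the $|I|$-dimensional torus $T^I/\Gamma$. The obstructions to contracting a $j$-sphere of sections lie in the groups $\pi_iF(M_d)$ with $i\leq j+|I|$, and these vanish.
\end{proof}

Let $E$ be a compact space. We call a continuous map $f$ from a subset of $\Delta\times E$ to $F(A_\theta)$ \emph{admissible} if $f(t,y)\in F(A_I)$ whenever $t\in\Delta_I$. By Theorem \ref{field}, admissible maps on $\Delta\times E$ are the same as maps $E\to F(\A)$.

\begin{lemma}\label{extension}
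Let $L$ be a subcomplex of $\Delta$, possibly empty, and let $j\geq0$. Suppose that
\[ 2|I|+j-2\leq2nq_I \]
for every face $\Delta_I$ not contained in $L$. Then every admissible map on $(L\times D^j)\cup(\Delta\times\partial D^j)$ extends admissibly to $\Delta\times D^j$.
\end{lemma}
\begin{proof}
Extend over the balls $\Delta_I\times D^j$ in order of increasing dimension. At each step the map is already defined on the boundary, which is empty or a sphere of dimension $|I|+j-2$, and it takes values in $F(A_I)$ there. It extends by Lemma \ref{connectivity}.
\end{proof}

For $j=1$ or $2$, the hypothesis says that $I$ is not $n$-deficient. For $j=0$ it says that $nq_I\geq|I|-1$.

\begin{prop}\label{stable}
If $n\geq n_\theta$, then every $\A$-module of rank $n$ is free, and $\pi_0\,\U_n(\A)\to K_1(\A)$ is bijective. If $n>m$, then $\pi_1\,\U_n(\A)\to K_0(\A)$ is bijective as well.
\end{prop}
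\begin{proof}
Apply Lemma \ref{extension} with $L$ empty and $j=1,2$. It shows that $F(\A)$ is connected and simply connected, for every $k$. So every $P_v$ is free, and \eqref{les} shows that $\pi_0\,\U_n(\A)\to\pi_0\,\U_{n+k}(\A)$ is bijective. If $n>m$ we may also take $j=3$, so that $\pi_2F(\A)=0$ and $\pi_1\,\U_n(\A)\cong\pi_1\,\U_{n+k}(\A)$. Now let $k\to\infty$.
\end{proof}

\begin{cor}\label{reduction}
Let $n\geq1$ and take $k=m$. The isomorphism classes of rank-$n$ $\A$-modules correspond to the orbits of $\pi_0\,\U_{n+m}(\A)=K_1(\A)$ on $\pi_0F(\A)$. There is also an exact sequence
\[ 0\to\pi_1F(\A)\to\pi_0\,\U_n(\A)\to K_1(\A). \]
\end{cor}
\begin{proof}
If $P$ has rank $n$, then $P\oplus\A^m$ is free by Proposition \ref{stable}. This gives the first statement. The group $\pi_1\,\U_{n+m}(\A)=K_0(\A)=\Z[1]$ is generated by the scalar loop $\operatorname{diag}(e^{2\pi is},1,\dots,1)$, which lies in $\U_n(\A)$. So it maps trivially to $\pi_1F(\A)$ in \eqref{les}.
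\end{proof}

From now on $k=m$ unless we say otherwise.

\section{Finitely-Generated Projective Modules over $C(S^{2m-1}_\theta)$}

We now attach an integer invariant to each deficient set, and use these invariants to show that Proposition \ref{stable} is sharp.

Let $1\leq a<r\leq b$ and $W=U(b)/U(a)$. By \cite{borel}, $H^*(W;\Z)$ is an exterior algebra on classes $x_{2a+1},x_{2a+3},\dots,x_{2b-1}$. It injects into $H^*(U(b);\Z)$, where these classes become the usual primitive generators. For $f:S^{2r-1}\to W$ put
\[ \deg f=\langle f^*x_{2r-1},[S^{2r-1}]\rangle. \]
This defines a homomorphism $\pi_{2r-1}W\to\Z$. By the Hurewicz theorem it is an isomorphism if $r=a+1$.

\begin{lemma}\label{stiefel}
\begin{enumerate}
\item[(a)] There is an $\alpha\in\pi_{2r-1}W$ whose degree $\mu$ is positive and divides $\prod_{a<j<r}|\pi_{2r-2}(S^{2j-1})|$. No prime greater than $r-a$ divides $\mu$.
\item[(b)] If $g:S^{2r-1}\to U(b)$ has class $s\in K^1(S^{2r-1})=\Z$, then $\deg(gf)=\deg f\pm s\,(r-1)!$.
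\end{enumerate}
\end{lemma}
\begin{proof}
On $U(r)/U(a)\subset W$, the class $x_{2r-1}$ is pulled back from the base of the fibration
\[ U(r-1)/U(a)\to U(r)/U(a)\to S^{2r-1}. \]
So we may take for $\mu$ the order of the boundary of the identity map of $S^{2r-1}$ in $\pi_{2r-2}(U(r-1)/U(a))$. This fiber is an iterated bundle of the spheres $S^{2j-1}$ with $a<j<r$, which gives the divisibility. By Serre \cite{serre}, for odd $i\geq3$ and $c>0$ the group $\pi_{i+c}(S^i)$ is finite, and it has no $\ell$-torsion if $\ell$ is a prime with $c<2\ell-3$. In our case $c\leq2(r-a)-3$. This proves (a).

The class of $gf$ in $\pi_{2r-1}W$ is the sum of the class of $f$ and the image of the class of $g$. By Bott \cite{bott}, $x_{2r-1}$ takes the value $\pm(r-1)!$ on a generator of $\pi_{2r-1}U(b)$. This proves (b).
\end{proof}

\begin{definition}
Let $I$ be $n$-deficient, with $d=q_I$ and $r=|I|$. For $v\in F(\A)$, regard $\varphi_I(v)$ as a map from $S_I=S^{2r-1}$ to $F(M_d)=U((n+m)d)/U(nd)$. We define $\deg_Iv=\deg\varphi_I(v)$.
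\end{definition}

The number $\deg_Iv$ depends only on the restriction of $v$ to $\Delta_I$, and it is invariant under admissible homotopies. Also $\deg_Iv_0=0$. Proposition \ref{ktheory}(c) and Lemma \ref{stiefel}(b) give the following.

\begin{lemma}\label{action}
Let $I$ be $n$-deficient, and let $g\in\U_{n+m}(\A)$ have class $s\in K_1(\A)$. Then $\deg_I(gv)=\deg_Iv$ if $I\neq[m]$, while
\[ \deg_{[m]}(gv)=\deg_{[m]}v\pm s\,q\,(m-1)!. \]
\end{lemma}

Thus $\deg_Iv$ for $I\neq[m]$, and the residue of $\deg_{[m]}v$ modulo $q(m-1)!$, are invariants of the module $P_v$.

\begin{lemma}\label{modify}
Let $I$ be $n$-deficient, with $d=q_I$ and $r=|I|$. Let $v$ be an admissible map on $\Delta_I$.
\begin{enumerate}
\item[(a)] For each $\alpha\in\pi_{2r-1}F(M_d)$ there is an admissible map $v_\alpha$ on $\Delta_I$ that agrees with $v$ on $\partial\Delta_I$ and has $\deg_Iv_\alpha=\deg_Iv+d^2\deg\alpha$.
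\item[(b)] Suppose $nd=r-1$, and let $v'$ be an admissible map that agrees with $v$ on $\partial\Delta_I$. Then $\deg_Iv'-\deg_Iv\in d^2\Z$. If this difference is zero, then $v$ and $v'$ are homotopic relative to $\partial\Delta_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{rational}, maps $\Delta_I\to F(A_I)$ are sections of a bundle with fiber $F(M_d)$ over $Q=\Delta_I\times T^I/\Gamma$. The space $Q$ is a compact connected oriented manifold of dimension $2r-1$. Let $v_\alpha$ be the section obtained from $v$ by inserting $\alpha$ over a small ball in the interior of $Q$. This ball has $d^2$ disjoint lifts to $S_I$. The group $\Gamma$ permutes them preserving orientation. It acts trivially on the homotopy and homology of $F(M_d)$, because its action extends to the connected group $PU(d)$. So each lift contributes $\deg\alpha$, which proves (a).

In (b) the fiber is $(2r-2)$-connected. The only obstruction to a homotopy of sections relative to $\partial Q$ is the difference class in
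\[ H^{2r-1}(Q,\partial Q;\pi_{2r-1}F(M_d))\cong\pi_{2r-1}F(M_d) \]
(see Part III of \cite{steenrod}). Hence $v'$ is homotopic relative to $\partial\Delta_I$ to some $v_\alpha$. Since $\deg$ is injective in this case, (b) follows from (a).
\end{proof}

\begin{theorem}\label{firstunstable}
Suppose that $nq_I\geq|I|-1$ for all $I$. List the $n$-deficient sets as $I_1,\dots,I_p$ in order of nondecreasing size.
\begin{enumerate}
\item[(a)] The degrees $\deg_{I_j}$ for $I_j\neq[m]$, together with $\deg_{[m]}$ modulo $q(m-1)!$ if $[m]$ is $n$-deficient, classify the $\A$-modules of rank $n$.
\item[(b)] Once the first $j-1$ degrees of a frame are fixed, its $j$-th degree ranges over a full coset of $q_{I_j}^2\Z$.
\end{enumerate}
The rank-$n$ modules are thereby parametrized by $\Z^p$ if $nq\geq m$, and by $\Z^{p-1}\times\Z/\frac{(m-1)!}{q}\Z$ if $nq=m-1$.
\end{theorem}
\begin{proof}
We first prove a claim. Let $L$ be a subcomplex of $\Delta$, and let $v,v'\in F(\A)$ have the same degree for every deficient face of $L$. Then $v$ is homotopic in $F(\A)$ to a frame that agrees with $v'$ on $L$.

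We treat the faces $\Delta_I$ of $L$ in order of increasing dimension. Suppose that $v$ and $v'$ agree on the faces already treated. Then they are homotopic on $\Delta_I$ relative to $\partial\Delta_I$. This follows from Lemma \ref{connectivity} if $I$ is not deficient, and from Lemma \ref{modify}(b) if it is. Extend this homotopy by the constant one over the treated faces. Then extend it over each remaining face $\Delta_{I'}$, using a retraction of $\Delta_{I'}\times[0,1]$ onto $(\Delta_{I'}\times\{0\})\cup(\partial\Delta_{I'}\times[0,1])$. The result is an admissible homotopy of $v$, so it preserves all degrees. This proves the claim.

Taking $L=\Delta$, we see that the degrees separate the components of $F(\A)$. Now (a) follows from Corollary \ref{reduction} and Lemma \ref{action}.

Suppose two frames share their first $j-1$ degrees. By the claim we may assume that they agree on $\partial\Delta_{I_j}$. Their $j$-th degrees are then congruent modulo $q_{I_j}^2$, by Lemma \ref{modify}(b). Conversely, start with any frame. Keep it on all faces that do not contain $\Delta_{I_j}$, modify it on $\Delta_{I_j}$ by Lemma \ref{modify}(a), and extend over the remaining faces by Lemma \ref{extension}. This preserves the first $j-1$ degrees and changes the $j$-th by any desired multiple of $q_{I_j}^2$. So (b) holds.

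Choosing an origin in each coset identifies $\pi_0F(\A)$ with $\Z^p$. If $nq\geq m$, then $K_1(\A)$ acts trivially. Otherwise $I_p=[m]$, and a generator of $K_1(\A)$ shifts the last coordinate by $\pm q(m-1)!/q^2$.
\end{proof}

For $\theta=0$ and $n=m-1$ this recovers Bott's group $\pi_{2m-2}U(m-1)=\Z/(m-1)!$.

\begin{cor}\label{five}
Let $m=3$ and suppose that $\theta$ is not integral. Let $e$ be the number of integers among $\theta_{12},\theta_{13},\theta_{23}$. Then all $C(S^5_\theta)$-modules of rank at least $2$ are free. The degrees of the $e$ integral pairs give a bijection from the set of isomorphism classes of rank-1 modules onto $\Z^e$.
\end{cor}
\begin{proof}
Since $q\geq2$, we have $n_\theta\leq2$, and Theorem \ref{firstunstable} applies with $n=1$. The $1$-deficient sets are the integral pairs, together with $[3]$ if $q=2$. In the latter case $(m-1)!/q=1$.
\end{proof}

The case $e=2$, with the remaining entry irrational, is the example announced in \cite{peterka}.

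\begin{theorem}\label{sharp}
Every $C(S^{2m-1}_\theta)$-module of rank at least $n_\theta$ is free. Moreover:
\begin{enumerate}
\item[(a)] If $1\leq n<n_\theta$ and $nq\geq m$, there are infinitely many pairwise non-isomorphic modules of rank $n$. In particular, this holds for all $1\leq n<n_\theta$ if some entry of $\theta$ is irrational.
\item[(b)] If $n_\theta\geq2$, there is a non-free module of rank $n_\theta-1$, except when $m=2$ and $\theta$ is integral, or $m=3$ and all off-diagonal entries lie in $\frac12+\Z$. In those two cases all modules are free.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement is part of Proposition \ref{stable}.

For (a), choose a maximal $n$-deficient set $I$. It is not $[m]$. Let $\alpha$ be as in Lemma \ref{stiefel}(a), and let $c\in\Z$. Define $v$ to be $v_0$ on the faces that do not contain $\Delta_I$, and to be $(v_0)_{c\alpha}$ on $\Delta_I$. The remaining faces are not deficient, so $v$ extends to $\Delta$ by Lemma \ref{extension}. We have $\deg_Iv=cq_I^2\mu$. By Lemma \ref{action}, different values of $c$ give non-isomorphic modules.

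For (b), let $n=n_\theta-1$. By (a) we may assume that $nq<m$. If $m=2$, then $q=1$, and Theorem \ref{firstunstable} shows that all rank-1 modules are free. If $m=3$ and $q=2$, the assertion follows from Corollary \ref{five}. We exclude these cases from now on.

Put $t=m-nq$. Since $[m]$ is not $(n+1)$-deficient, $t\leq q$. Also $t\leq m-q$, so $t\leq m/2$. Apply Lemmas \ref{stiefel}(a) and \ref{modify}(a) to $v_0$ and $I=[m]$. We get a frame $v$ with $\deg_{[m]}v=q^2\mu$, where $\mu$ has no prime factor greater than $t$.

Suppose that $P_v$ is free. By Lemma \ref{action}, the integer $(m-1)!/q$ divides $\mu$. Hence
\begin{equation}\label{primes}
\text{no prime $\ell\neq q$ satisfies } t<\ell\leq m-1.
\end{equation}
By Bertrand's postulate there is a prime in $(m/2,m-1]$, and it must be $q$. So $n=1$ and $t=m-q\leq(m-1)/2$.

Ramanujan \cite{ramanujan} proved that $(y/2,y]$ contains at least two primes when $y\geq11$. Taking $y=m-1$, we see that \eqref{primes} forces $m\leq11$. If $q=7$, then $t\leq4$, and $\ell=5$ contradicts \eqref{primes}. If $q=5$, take $\ell=3$ for $m=6,7$ and $\ell=7$ for $m=8,9$. If $q=3$ and $m=4$, take $\ell=2$. The case $q=2$ has $m=3$ and was excluded.

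There remains $q=3$, $m=5$. Here $\mu$ divides $|\pi_8(S^7)|=2$, whereas $(m-1)!/q=8$. So in every case $P_v$ is not free.
\end{proof}

Since $K_0(\A)=\Z[1]$, cancellation for $\A$ means that all modules are free. We have proved:

\begin{cor}
The algebra $C(S^{2m-1}_\theta)$ has cancellation if and only if one of the following holds: $q_I\geq|I|$ for all $I$; or $m=2$; or $m=3$ and all off-diagonal entries of $\theta$ lie in $\frac12+\Z$.
\end{cor}

\section{Finitely-Generated Projective Modules over $C(S^{2m}_\theta)$}

We turn to the even spheres. The matrix $\theta$ is still arbitrary.

\begin{theorem}\label{main}
Let $n\geq1$ and $s\in\Z$.
\begin{enumerate}
\item[(a)] There is a $C(S^{2m}_\theta)$-module of rank $n$ and index $s$ if and only if $s=0$ or $nq\geq m$.
\item[(b)] If $n\geq n_\theta$, there is exactly one such module up to isomorphism.
\end{enumerate}
In particular, if $q_I\geq|I|$ for all $I$, then rank and index give a semigroup isomorphism
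\[ V(C(S^{2m}_\theta))\cong\{0\}\cup(\N\times\Z). \]
\end{theorem}
\begin{proof}
By Proposition \ref{clutching}, both statements concern the homomorphism $\pi_0\,\U_n(\A)\to K_1(\A)$. Part (b) is Proposition \ref{stable}.

Suppose $nq<m$, and let $g\in\U_n(\A)$ have class $s$. The matrix $\operatorname{diag}(g,1_m)$ fixes $v_0$. So Lemma \ref{action} gives $sq(m-1)!=0$, and $s=0$.

Suppose $nq\geq m$. By Proposition \ref{ktheory}(b), the generator of $K_1(\A)$ is represented, for some $k$, by a map
\[ (\Delta,\partial\Delta)\to(\U_{n+k}(A_\theta),1). \]
This map defines an element of $\pi_{m-1}\U_{n+k}(A_\theta)$. Since $2m-1\leq2nq$, Lemma \ref{connectivity} gives $\pi_{m-1}F(A_\theta)=0$ for this $k$. By \eqref{les}, the map can be deformed into $\U_n(A_\theta)$ relative to $\partial\Delta$. The result is an element of $\U_n(\A)$ that generates $K_1(\A)$, and its powers realize every index.
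\end{proof}

Part (a) describes the positive cone of $K_0(C(S^{2m}_\theta))$ for every $\theta$. It also shows that the smallest size of a unitary matrix generating $K_1(\A)$ is the least $n\geq 1$ with $nq\geq m$. The matrix $Z_\theta$ has size $2^{m-1}$.

\begin{definition}
Suppose $q\geq m$. Choose a unitary $X\in\A$ of class $1$, as in the proof above, and put $N(n,s)=M(\operatorname{diag}(X^s,1_{n-1}))$.
\end{definition}

The next corollary extends Corollary 4.9 of \cite{peterka}.

\begin{cor}
Suppose $q\geq m$. There is a unital embedding $C(S^2)\to C(S^{2m}_\theta)$ such that every module of rank $n\geq n_\theta$ is induced from a vector bundle over $S^2$. Every such module is isomorphic to $N(1,s)\oplus C(S^{2m}_\theta)^{n-1}$ for a unique $s$.
\end{cor}
\begin{proof}
By Theorem \ref{main}(b), these modules are the $N(n,s)$, and they split as stated. The spectrum of $X$ is the whole circle, since $[X]\neq0$. So $X$ defines an embedding $C(S^1)\to\A$. Passing to cones and pullbacks gives an embedding of $C(S^2)$, and it carries the bundle clutched by $\operatorname{diag}(z^s,1_{n-1})$ to $N(n,s)$.
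\end{proof}

We can now say exactly when the two theorems of \cite{peterka} on irrational spheres persist.

\begin{cor}
The following are equivalent.
\begin{enumerate}
\item[(i)] $q_I\geq|I|$ for all $I$.
\item[(ii)] All $C(S^{2m-1}_\theta)$-modules are free, and rank and index identify $V(C(S^{2m}_\theta))$ with $\{0\}\cup(\N\times\Z)$.
\end{enumerate}
They hold if each off-diagonal entry of $\theta$ is irrational or has denominator at least $m$.
\end{cor}
\begin{proof}
Theorems \ref{sharp} and \ref{main} show that (i) implies (ii). If (ii) holds, then $q\geq m$ by Theorem \ref{main}(a), and so $n_\theta=1$ by Theorem \ref{sharp}(a). The last statement holds because $q_I$ is nondecreasing in $I$.
\end{proof}

\begin{cor}\label{four}
For every real number $\theta\notin\Z$, we have $V(C(S^4_\theta))\cong\{0\}\cup(\N\times\Z)$.
\end{cor}

For rational $\theta$ this differs from Theorem 4.11 of the arXiv version of \cite{peterka}, according to which all rank-1 modules are free. That theorem rests on a Morita equivalence with the commutative sphere (Proposition 4.10 there), and no such equivalence exists when $2\leq q<\infty$. To see this, evaluate $\varphi_{[2]}$ at a point $\zeta\in S^3$ with $\zeta_1\zeta_2\neq0$. The resulting representation is irreducible. As $\zeta_2\to0$ it degenerates to a sum of $q$ distinct characters, a feature described in \cite{chirpasser}. So the primitive ideal spaces of $C(S^3_\theta)$ and $C(S^4_\theta)$ are not Hausdorff.

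We finish with a cancellation criterion that goes below the rank $n_\theta$. Its hypothesis holds whenever each entry of $\theta$ is an integer or irrational. It also holds when $m=3$ and $q\neq2$. Let $e_i$ be the number of off-diagonal integers in row $i$ of $\theta$, and put
\[ \beta=\sum_i\max(e_i-1,0). \]

\begin{theorem}\label{mixed}
Suppose that $\theta_I$ is integral for every $1$-deficient set $I$.
\begin{enumerate}
\item[(a)] If $\theta_I$ is integral for some $I$ with $|I|\geq3$, then $C(S^{2m}_\theta)$ has a stably free module of rank $2$ that is not free.
\item[(b)] Otherwise, modules of rank at least $2$ are determined by rank and index. For each index that occurs in rank $1$, the rank-1 modules of that index are parametrized by $\Z^\beta$.
\end{enumerate}
Hence $C(S^{2m}_\theta)$ has cancellation if and only if $e_i\leq1$ for all $i$.
\end{theorem}
\begin{proof}
By Proposition \ref{clutching} and Corollary \ref{reduction}, the modules of rank $n$ and a given index, if there are any, correspond to a coset of $\pi_1F(\A)$ in $\pi_0\,\U_n(\A)$.

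Let $L$ be the subcomplex formed by the faces $\Delta_I$ with $\theta_I$ integral. Let $Y\subset S^{2m-1}$ be the union of the corresponding spheres $S_I$. For these faces $A_I=C(T^I)$. So admissible maps on $L$ are the same as maps from $Y$ to $W=U(n+m)/U(n)$. No face outside $L$ is $n$-deficient, so Lemma \ref{extension} with $j=1,2$ gives
\[ \pi_1F(\A)\cong\pi_1\operatorname{Map}(Y,W), \]
with a constant map as base point.

For (a), take $n=2$ and a maximal face $\Delta_I$ of $L$ with $r=|I|\geq3$. The group $\pi_{2r-1}U(2)=\pi_{2r-1}(S^3)$ is finite. It is nonzero by the theorem of Ivanov, Mikhailov and Wu \cite{imw} that $\pi_i(S^3)\neq0$ for all $i\geq3$. It maps trivially to $\pi_{2r-1}U(m+2)=\Z$, and therefore $\pi_{2r}W\neq0$.

By maximality, a small open ball in $S_I$ on which all coordinates in $I$ are nonzero is open in $Y$. Collapsing its complement gives a map $Y\to S^{2r-1}$ that has degree $\pm1$ on $S_I$. So $\pi_1\operatorname{Map}(S^{2r-1},W)$, which contains $\pi_{2r}W$, injects into $\pi_1\operatorname{Map}(Y,W)$. This proves (a).

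For (b), note that $n_\theta\leq2$, which settles the ranks $n\geq2$. Let $n=1$. Then $W\cong SU(m+1)$ is $2$-connected, with $\pi_3W=\Z$ and $\pi_4W=0$. Since $\dim Y\leq3$, we get
\[ \pi_1\operatorname{Map}(Y,W)=[Y_+\wedge S^1,W]\cong H^2(Y;\Z). \]
Let $Y_0\subset Y$ be the union of the $m$ coordinate circles. Each edge of $L$ attaches a $3$-sphere along two of these circles, and so contributes one copy of $\Z$ to $H^2(Y,Y_0)$ for each of its endpoints. Thus $H^2(Y,Y_0)=\bigoplus_i\Z^{e_i}$. The coboundary from $H^1(Y_0)=\Z^m$ sends the $i$-th generator to $(1,\dots,1)\in\Z^{e_i}$. Its cokernel is $H^2(Y;\Z)$, which is therefore $\Z^\beta$.

The last statement follows, because in case (a) some $e_i$ is at least $2$.
\end{proof}

\section{Further Directions}

We have not classified the modules of every rank for every $\theta$. For $\theta=0$ that problem amounts to computing all the groups $\pi_{l-1}U(n)$, so a closed answer should not be expected.

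A more approachable question is to find an exact cancellation criterion for all even spheres. By Corollary \ref{reduction}, this asks when $\pi_1F(\A)$ vanishes for every $n$. Theorem \ref{mixed} leaves open the matrices that have a $1$-deficient set $I$ with $q_I\geq2$. The first such case, and the only one in dimension at most $6$, is that of $C(S^6_\theta)$ with $q=2$. There Theorem \ref{main} classifies all modules of rank at least $2$ and shows that every rank-1 module has index $0$, but we have not enumerated the rank-1 modules.

\end{document}
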